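\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\bX}{\mathbf X}
\newcommand{\bA}{\mathbf A}
\newcommand{\CB}{\mathsf{CB}}
\newcommand{\FCB}{\mathsf{FCB}}
\newcommand{\EED}{\mathsf{EED}}
\newcommand{\TD}{\mathsf{TD}}
\newcommand{\SD}{\mathsf{SD}}
\newcommand{\OD}{\mathsf{OD}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\InfSL}{\mathsf{InfSL}}
\newcommand{\LA}{\mathcal L}
\newcommand{\RA}{\mathcal R}
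\newcommand{\seq}{\mathbin{;}}
\newcommand{\dis}{{!}}
\newcommand{\eqv}{\dashv\vdash}
\newcommand{\ord}{\preccurlyeq}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Idl}{Idl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\title{Doctrines and Cartesian Bicategories\\ without the Frobenius Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonchi, Santamaria, Seeber and Soboci\'nski established an adjunction, and an
equivalence, between doctrines and cartesian bicategories that satisfy the Frobenius
law. We extend both to all cartesian bicategories in the sense of Carboni and Walters.
The doctrines that we use have variables stamped with a rational time, and their
equality is replaced by a relation from earlier to later variables. Time can be traded
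for an internal partial order exactly when the bicategory has a trace satisfying one
equation. This is not always possible: we exhibit a non-trivial cartesian bicategory
all of whose representations in traced monoidal categories are trivial.
\end{abstract}

\section{Introduction}

Lawvere's doctrines~\cite{Lawvere} describe a logic through its predicates, with
quantifiers and equality given by adjoints. The cartesian bicategories of Carboni and
Walters~\cite{CW} describe a logic through its binary relations, with a few
inequalities that govern copying and discarding. Carboni and Walters singled out those
that satisfy a further equation, the Frobenius law, as bicategories of relations. The
law holds for sets and relations. It fails for another of their basic examples,
ordered sets and ideals.

Bonchi, Santamaria, Seeber and Soboci\'nski~\cite{BSSS} compared the two descriptions,
in analogy with Fox's characterisation of cartesian categories~\cite{Fox}. They proved
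that cartesian bicategories with the Frobenius law form a reflective subcategory of
elementary existential doctrines, consisting of the doctrines with comprehensive
diagonals and unique choice. Bonchi, Di Giorgio and Trotta~\cite{BDT} derived a version
for Boolean hyperdoctrines. The two conditions on doctrines disappear if one keeps the
terms as a second class of arrows. Lawler~\cite{Lawler} and Nasu~\cite{Nasu} do this
with equipments, and Nasu shows that elementary existential fibrations, posetal or not,
are 2-equivalent to Frobenius cartesian equipments. Dagnino and Pasquali~\cite{DP}
characterise elementary existential doctrines as the cartesian relational doctrines
that satisfy the modular law. All these results assume the Frobenius law or its modular
counterpart, which is what turns an arrow $X\to Y$ into a predicate on $X\times Y$.

In this paper we remove that assumption. The obvious attempt is to replace equality by
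a partial order and relations by ideals. We determine how far this goes: it accounts
for exactly the cartesian bicategories with a \emph{reflexive trace}
(Theorem~\ref{thm:ordered}). It does not account for all of them, even up to a faithful
embedding (Theorem~\ref{thm:counter}). The reason is that a formula such as
$\exists x.\,R(x,x)$ feeds an output back into an input, and a cartesian bicategory can
satisfy equations that are inconsistent with feedback.

We therefore give each variable a time $t\in\Q$, and let a relation lead from an
earlier to a later time. Feedback can then no longer be written down, while the density
of $\Q$ leaves room for the middle variable of every composite. Our main result is that
this suffices. Every cartesian bicategory, with any choice of terms, is recovered
exactly from a \emph{timed doctrine} (Theorem~\ref{thm:adjunction}). We deduce an
adjunction and an equivalence for all cartesian bicategories, and show that they
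restrict to those of~\cite{BSSS} (Theorem~\ref{thm:main}). We also obtain a
representation of every cartesian bicategory by relations between sets
(Corollary~\ref{cor:rep}).

Several ingredients have precedents. The axioms of a timed doctrine are a time-indexed
form of the interpolation axioms of domain theory, see Vickers~\cite{Vickers}. The
refinement argument of Section~\ref{sec:adjunction} is modelled on the chase~\cite{MMS}
and on dynamical proofs~\cite{CLR}. Our counterexample exploits a phenomenon discussed
for monoidal categories by Hefford and Comfort~\cite{HC}: without compact closure, two
diagrams with a hole can be equal as arrows and yet differ once the hole is filled.
Laretto, Loregian and Veltri~\cite{LLV} give doctrines for directed equality that are
based on polarities of variables, and prove them complete for a directed first-order
logic.

\begin{notation}
We write $R\seq S$ for ``first $R$, then $S$'', $1$ for identities and $\sigma$ for
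symmetries. The categories underlying our doctrines and bicategories are small, and
their monoidal structures are taken to be strict, as in string diagrams.
\end{notation}

\section{Existential Doctrines}

A cartesian category has chosen finite products. Its terminal object is $I$, the unique
term of type $I$ is $*$, and strict cartesian functors preserve the chosen structure.

\begin{definition}[\cite{MR}]
An \emph{existential doctrine} on a cartesian category $\C$ is a functor
$P\colon\C^{\mathrm{op}}\to\InfSL$ such that reindexing along each projection has a
left adjoint $\exists$ satisfying the Beck--Chevalley condition and Frobenius
reciprocity. A morphism consists of a strict cartesian functor between the bases and a
natural transformation preserving finite meets and $\exists$.
\end{definition}

We reason in the internal language of $P$, for which the usual rules for
$\top,\wedge,\exists$ and substitution are sound~\cite{Jacobs}. The order of the fibres
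is written $\vdash$. The doctrine is \emph{elementary} if each object has a predicate
$x=y$ such that $\vdash x=x$ and $\varphi(z,x)\wedge x=y\vdash\varphi(z,y)$ for all
$\varphi$. Elementary existential doctrines and the morphisms that preserve equality
form the category $\EED$. Frobenius reciprocity is assumed throughout. It should not be
confused with the Frobenius law below.

\section{Cartesian Bicategories}

\begin{definition}[\cite{CW}]
A \emph{cartesian bicategory} is a poset-enriched symmetric monoidal category $\B$ with
a cocommutative comonoid $(\Delta_X,\dis_X)$ on each object, such that
\begin{enumerate}
\item $\Delta_{X\otimes Y}=(\Delta_X\otimes\Delta_Y)\seq(1\otimes\sigma\otimes1)$,
 $\dis_{X\otimes Y}=\dis_X\otimes\dis_Y$ and $\Delta_I=\dis_I=1$;
\item $\Delta_X$ and $\dis_X$ have right adjoints $\nabla_X$ and $\dis_X^*$;
\item $R\seq\Delta\le\Delta\seq(R\otimes R)$ and $R\seq\dis\le\dis$ for every arrow $R$.
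\end{enumerate}
Morphisms are monotone strict symmetric monoidal functors that preserve the comonoids.
This defines the category $\CB$.
\end{definition}

The definition in~\cite{BSSS} also requires the \emph{Frobenius law}
$(\Delta\otimes1)\seq(1\otimes\nabla)=\nabla\seq\Delta$, which we do not assume. A
\emph{map} is an arrow $f$ with a right adjoint $f^*$, that is, $1\le f\seq f^*$ and
$f^*\seq f\le1$. For maps $f,g$ we put $R[f,g]=f\seq R\seq g^*$. The following facts
are standard.

\begin{lemma}\label{lem:basic}
In every cartesian bicategory:
\begin{enumerate}
\item the hom-posets have meets $R\wedge S=\Delta\seq(R\otimes S)\seq\nabla$ and top
 $\top=\dis\seq\dis^*$;
\item the maps form a cartesian category $\Map(\B)$, with product $\otimes$;
\item $R\mapsto R[f,g]$ preserves finite meets, $R[f,g]\seq S[g,k]\le(R\seq S)[f,k]$,
 and $H\le R[f,g]$ if and only if $f^*\seq H\seq g\le R$;
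\item $R\otimes S=R[\pi_1,\pi_1]\wedge S[\pi_2,\pi_2]$ and $1_I=\top$.
\end{enumerate}
\end{lemma}
\begin{proof}
By uniqueness of adjoints, the pairs $(\nabla,\dis^*)$ are commutative monoids,
coherent with $\otimes$. We have $R\le R\seq\dis\seq\dis^*\le\top$ and
$R\le R\seq\Delta\seq\nabla\le R\wedge R$, while $R\wedge\top=R=\top\wedge R$ by the
unit laws. This gives (1). For a map $f$,
\[
\Delta\seq(f\otimes f)\le f\seq f^*\seq\Delta\seq(f\otimes f)
\le f\seq\Delta\seq\bigl((f^*\seq f)\otimes(f^*\seq f)\bigr)\le f\seq\Delta,
\]
and similarly $\dis\le f\seq\dis$. So maps are comonoid homomorphisms, and (2) is Fox's
theorem~\cite{Fox}. Their right adjoints are monoid homomorphisms, which gives the
first claim of (3). The other two follow from the adjunctions. Finally
$R[\pi_1,\pi_1]=R\otimes\top$ and $S[\pi_2,\pi_2]=\top\otimes S$, and by coherence
their meet is $(R\wedge\top)\otimes(\top\wedge S)$. Also $\top_{I,I}=1$ because
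$\dis_I=1$.
\end{proof}

As in the work on equipments cited above, it is useful to keep track of terms.

\begin{definition}
A \emph{framed} cartesian bicategory is a cartesian bicategory $\B$ with a cartesian
category $\C$ of \emph{terms} and a strict cartesian functor
$\Gamma\colon\C\to\Map(\B)$ that is the identity on objects. A morphism is a morphism
of $\CB$ together with a strict cartesian functor on terms, commuting with $\Gamma$.
This defines $\FCB$. For terms $f,g$ we abbreviate $R[\Gamma f,\Gamma g]$ to $R[f,g]$.
\end{definition}

\begin{lemma}\label{lem:frame}
The forgetful functor $U\colon\FCB\to\CB$ has a right adjoint $V$, which frames $\B$ by
$\Map(\B)$. The counit is the identity. The unit is invertible exactly when $\Gamma$ is
full and faithful.
\end{lemma}
\begin{proof}
A morphism $G\colon\B\to\B'$ preserves maps, so $\Gamma\seq G$ is the unique functor on
terms that extends it to a morphism into $V\B'$. The unit is the identity of $\B$
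together with $\Gamma$.
\end{proof}

\section{Timed Doctrines}

For a cartesian category $\C$, let $\C^{(\Q)}$ be the full subcategory of
$\prod_{t\in\Q}\C$ on the families $\bX=(\bX_t)$ with $\bX_t=I$ outside a finite set,
the \emph{support}. It is cartesian, and we call its objects \emph{contexts}. A
variable of type $X$ and \emph{time} $t$ ranges over the context that has $X$ at $t$
and $I$ elsewhere. Terms can thus combine only variables of the same time, whereas
predicates can involve several times.

\begin{definition}\label{def:timed}
A \emph{timed doctrine} on $\C$ is an existential doctrine $P$ on $\C^{(\Q)}$ with, for
all $X\in\C$ and $s<t$, a predicate $x\prec y$ in variables $x,y:X$ of times $s,t$. We
require, for all terms $f$ and for variables $x,y,z$ of times $s<t<u$,
\begin{align}
& x\prec y\vdash fx\prec fy, \tag{T1}\\
& (x,x')\prec(y,y')\eqv x\prec y\wedge x'\prec y',\qquad\quad \vdash *\prec *, \tag{T2}\\
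& fx\prec z\eqv\exists y.\,x\prec y\wedge fy\prec z,\qquad
  x\prec fz\eqv\exists y.\,x\prec fy\wedge y\prec z. \tag{T3}
\end{align}
A morphism is a strict cartesian functor $F\colon\C\to\C'$ with a morphism of
existential doctrines over $F^{(\Q)}$ that preserves $\prec$. This defines $\TD$.
\end{definition}

Taking $f=1$ in (T3) shows that $\prec$ is transitive and can be interpolated at every
intermediate time. Taking $f=\dis$ shows that it is \emph{serial}: every element has a
successor at each later time and a predecessor at each earlier time.

\begin{example}\label{ex:ordered}
An \emph{ordered doctrine} is an elementary existential doctrine $P$ on $\C$ with a
reflexive, transitive and antisymmetric predicate $\ord$ on each object, satisfying
(T1) and (T2) without times. Let $\Pi\colon\C^{(\Q)}\to\C$ send a context to the
product of its components in order of time. Then $P^\flat=P\circ\Pi^{\mathrm{op}}$ is a
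timed doctrine, with $\ord$ as $\prec$. In particular every $P\in\EED$, ordered by
equality, gives a timed doctrine $P^\flat$.
\end{example}

\begin{example}\label{ex:set}
Let $M_t\colon\C\to\Set$, for $t\in\Q$, preserve finite products, and let
${\prec}\subseteq M_sX\times M_tX$ be relations satisfying (T1)--(T3). The subsets of
$\prod_tM_t(\bX_t)$ form a timed doctrine, which we call \emph{set-valued}.
\end{example}

\section{From Doctrines to Cartesian Bicategories}\label{sec:mod}

\begin{definition}
A \emph{module} $R\colon X\to Y$ of a timed doctrine is a family of predicates
$R_{st}(x,y)$, for $s<t$, in variables $x:X$ and $y:Y$ of times $s$ and $t$, such that
for all $s<t<u$
\[
\exists x'.\,x\prec x'\wedge R_{tu}(x',y)\ \eqv\ R_{su}(x,y)\ \eqv\
\exists y'.\,R_{st}(x,y')\wedge y'\prec y ,
\]
where $x'$ and $y'$ have time $t$.
\end{definition}

We omit the subscripts when the variables determine them. Modules are ordered
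componentwise. The identity is $\prec$, and we define
\begin{gather*}
(R\seq S)(x,z)=\exists y.\,R(x,y)\wedge S(y,z),\qquad \Gamma_P(f)(x,y)=(fx\prec y),\\
(R\otimes S)((x,x'),(y,y'))=R(x,y)\wedge S(x',y').
\end{gather*}
In the composite, $y$ may have any time strictly between those of $x$ and $z$.

\begin{theorem}\label{thm:mod}
The modules of a timed doctrine $P$ form a framed cartesian bicategory $\Mod(P)$. Its
finite meets are computed in $P$, and $R[f,g](x,y)=R(fx,gy)$. This defines a functor
$\Mod\colon\TD\to\FCB$.
\end{theorem}

The verification is in Appendix~\ref{app:mod}.

\begin{example}\label{ex:ideals}
Let $P$ be an ordered doctrine. An \emph{ideal} is a predicate $R$ on $X\times Y$ with
$x'\ord x\wedge R(x,y)\wedge y\ord y'\vdash R(x',y')$. By transitivity, each component
of a module of $P^\flat$ is an ideal. By reflexivity, the module laws then read
$R_{tu}=R_{su}=R_{st}$. So modules are just ideals, and we write $\Idl(P)$ for
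$\Mod(P^\flat)$. When $\ord$ is equality, this is the bicategory of relations
$\mathcal A_P$ of~\cite{BSSS}, framed by its graph functor.
\end{example}

\section{From Cartesian Bicategories to Doctrines}\label{sec:th}

Fix a framed cartesian bicategory $\B$ with terms $\C$. The \emph{formulas} over a
context $\bX$ are built with $\top$, $\wedge$ and $\exists$ from the \emph{atoms}
$R_{st}(a,b)$, where $s<t$, $R\colon X\to Y$ is an arrow of $\B$, and
$a\colon\bX_s\to X$ and $b\colon\bX_t\to Y$ are terms. Substitution acts on the terms
in the atoms. Entailment is generated by the rules for $\top,\wedge,\exists$ and
substitution, including Frobenius reciprocity, and by the axioms
\begin{align}
& (R\wedge S)(a,b)\eqv R(a,b)\wedge S(a,b),\qquad \vdash\top_{X,Y}(a,b), \tag{A1}\\
& R[f,g](a,b)\eqv R(fa,gb), \tag{A2}\\
& (R\seq S)_{su}(a,c)\eqv\exists y.\,R_{st}(a,y)\wedge S_{tu}(y,c)\qquad(s<t<u). \tag{A3}
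\end{align}
Formulas modulo $\eqv$ form an existential doctrine $\Th(\B)$ on $\C^{(\Q)}$. We define
$x\prec y$ to be the atom $1(x,y)$.

\begin{proposition}\label{prop:free}
$\Th(\B)$ is a timed doctrine, and $R\mapsto(R_{st}(x,y))_{s<t}$ is a morphism
$\eta\colon\B\to\Mod\Th(\B)$. For each timed doctrine $P$, every morphism
$\B\to\Mod(P)$ equals $\eta\seq\Mod(b)$ for a unique $b\colon\Th(\B)\to P$.
\end{proposition}
\begin{proof}
By (A1), $R\le S$ implies $R(a,b)\vdash S(a,b)$. Then (T1) follows from $1\le1[f,f]$,
and (T2) from Lemma~\ref{lem:basic}(4). By (A2), $fx\prec z$ is $(\Gamma f)(x,z)$ and
$x\prec fz$ is $(\Gamma f)^*(x,z)$. So (T3) and the module laws for $\eta R$ are
instances of (A3) in which one factor is an identity. The assignment $\eta$ preserves
composition by (A3), $\Gamma$ by (A2), and $\otimes$ by Lemma~\ref{lem:basic}(4).

Let a morphism $\B\to\Mod(P)$ act as $G$ on arrows and as $F$ on terms. Then $b$ must
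send $R_{st}(a,c)$ to $(GR)_{st}(Fa,Fc)$, and this determines it on all formulas. It
respects (A1)--(A3) by Theorem~\ref{thm:mod}, and it preserves $\prec$.
\end{proof}

Formulas have a simple normal form. Given times $t_0<\dots<t_n$ with $n\ge1$, a
\emph{chain} is a conjunction $\bigwedge_{i=1}^nH_i(w_{t_{i-1}},w_{t_i})$, with one
variable $w_{t_i}$ for each time. By (A3),
\begin{equation}\label{eq:collapse}
\exists w_{t_1}\dots w_{t_{n-1}}.\ \bigwedge_{i=1}^nH_i(w_{t_{i-1}},w_{t_i})
\ \eqv\ (H_1\seq\cdots\seq H_n)(w_{t_0},w_{t_n}).
\end{equation}

\begin{lemma}\label{lem:chain}
Let $\varphi(x)$ be a formula over $\bX$. Let $T=\{t_0<\dots<t_n\}$, with $n\ge1$,
contain the support of $\bX$ and the times of all atoms and bound variables of
$\varphi$. Then $\varphi(x)\eqv\exists a.\,\chi$, where $a$ ranges over a context $\bA$
supported in $T$ and $\chi$ is a chain in the variables $w_t=(x_t,a_t)$, $t\in T$. If
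$\varphi$ binds no variable of time $t_0$ or $t_n$, we can take
$\bA_{t_0}=\bA_{t_n}=I$.
\end{lemma}
\begin{proof}
Whenever $s<t<u$ in $T$, replace an atom $R_{su}(a,c)$ by
$\exists y.\,R_{st}(a,y)\wedge y\prec c$. After finitely many steps all atoms join
consecutive times. Move the quantifiers to the front. By (A2) and (A1), the atoms that
join $t_{i-1}$ to $t_i$ merge into a single atom $H_i(w_{t_{i-1}},w_{t_i})$.
\end{proof}

Since $1_I=\top$, axiom (A3) for $K=1_I\seq K$ and $L=L\seq1_I$ shows that the time of
$*$ is irrelevant. For $K\colon I\to W$ and $L\colon W\to I$,
\begin{equation}\label{eq:star}
K_{rt}(*,w)\eqv K_{r't}(*,w),\qquad L_{tu}(w,*)\eqv L_{tu'}(w,*)\qquad(r,r'<t<u,u').
\end{equation}
This lets us confine a formula to an interval.

\begin{lemma}\label{lem:fold}
Let $s<u$. A formula over a context supported in the open interval $(s,u)$ is
equivalent to one whose atoms have times in $[s,u]$ and whose bound variables have
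times in $(s,u)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:chain} with a set $T$ that contains $s$, $u$ and some time between
them, and whose ends $t_0<s$ and $t_n>u$ lie beyond all times of the formula. Then
$w_{t_0}$ and $w_{t_n}$ have type $I$. Let $s^+$ be the successor of $s$ in $T$. The
variables of time at most $s$ are all bound, and they occur only in the part of the
chain from $t_0$ to $s^+$. By~\eqref{eq:collapse} this part, with these quantifiers, is
an atom $K_{t_0s^+}(*,w_{s^+})$. By~\eqref{eq:star} it is equivalent to
$K_{ss^+}(*,w_{s^+})$. The part that starts at the predecessor of $u$ shares no atom
with it, and is treated symmetrically.
\end{proof}

\section{An Adjunction}\label{sec:adjunction}

By Proposition~\ref{prop:free}, $\Th$ is left adjoint to $\Mod$. We now prove that the
unit $\eta$ is invertible. The main point is that the logic derives no new inequalities
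between arrows. To see this we interpret formulas in the ways of spreading an arrow of
$\B$ over time.

\begin{definition}
A \emph{history} is a functor $h\colon(\Q,\le)\to\B$, with objects $h_t$ and arrows
$h_{st}$, that has a \emph{window}: an interval $[m,n]$, $m<n$, such that $h_{st}$ is
an identity whenever $t\le m$ or $s\ge n$. A \emph{morphism} $p\colon k\to h$ is a
family of terms $p_t\colon k_t\to h_t$ with $k_{st}\le h_{st}[p_s,p_t]$ for all $s<t$.
\end{definition}

An \emph{assignment} for a context $\bX$ in $h$ is a family of terms
$\gamma_t\colon h_t\to\bX_t$. We put
\[
h,\gamma\models R_{st}(a,b)\quad\text{if and only if}\quad
h_{st}\le R[\gamma_s\seq a,\ \gamma_t\seq b],
\]
and we read $\top$, $\wedge$ and $\exists$ in the ordinary way, with a variable of type
$X$ and time $t$ ranging over the set $\C(h_t,X)$. Truth is \emph{persistent}: if
$p\colon k\to h$ is a morphism and $h,\gamma\models\varphi$, then
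$k,p\seq\gamma\models\varphi$. This is immediate for atoms and follows in general by
induction.

By Lemma~\ref{lem:basic}(3) and the functoriality of $h$, every history satisfies (A1),
(A2) and the right-to-left half of (A3). The other half asks for a witness, which we
create by adding a wire.

\begin{lemma}\label{lem:split}
Let $h$ be a history, $s<u$, and $h_{su}\le R\seq S$ for some $R\colon h_s\to Y$ and
$S\colon Y\to h_u$. There is a history $k$ that agrees with $h$ on $(-\infty,s]$ and on
$[u,\infty)$, with $k_{su}=h_{su}$, and such that for $s<r<r'<u$ we have
$k_r=h_r\otimes Y$ and
\begin{equation}\label{eq:split}
\begin{gathered}
k_{sr}=h_{sr}[1,\pi_1]\wedge R[1,\pi_2],\qquad
k_{ru}=h_{ru}[\pi_1,1]\wedge S[\pi_2,1],\\
k_{rr'}=h_{rr'}[\pi_1,\pi_1]\wedge1[\pi_2,\pi_2].
\end{gathered}
\end{equation}
The terms $p_r=\pi_1$ for $s<r<u$, and $p_r=1$ otherwise, form a morphism $k\to h$.
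\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}, the equations~\eqref{eq:split} say that
\[
k_{sr}=\Delta\seq(h_{sr}\otimes R),\qquad k_{rr'}=h_{rr'}\otimes1,\qquad
k_{ru}=(h_{ru}\otimes S)\seq\nabla .
\]
Hence $k_{sr}\seq k_{ru}=h_{su}\wedge(R\seq S)=h_{su}$, and the other composites within
$[s,u]$ are clearly correct. We thus have functors on $(-\infty,s]$, $[s,u]$ and
$[u,\infty)$ that agree on the objects $s$ and $u$. They extend uniquely to $\Q$ by
composition, and the extension has a window. The inequalities for $p$ hold on each of
the three intervals by~\eqref{eq:split}, and they compose by Lemma~\ref{lem:basic}(3).
\end{proof}

We call such a morphism a \emph{splitting}, and a finite, possibly empty, composite of
splittings a \emph{refinement}. If $p\colon k\to h$ is a refinement, then for all
sufficiently small $m$ and sufficiently large $n$,
\begin{equation}\label{eq:invariant}
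p_m=1,\qquad p_n=1,\qquad k_{mn}=h_{mn}.
\end{equation}

\begin{lemma}\label{lem:sound}
If $\varphi\vdash\psi$ in $\Th(\B)$ and $h,\gamma\models\varphi$, then
$k,p\seq\gamma\models\psi$ for some refinement $p\colon k\to h$.
\end{lemma}
\begin{proof}
Write $\varphi\Vdash\psi$ if for all $h,\gamma\models\varphi$ there is such a
refinement. This relation is reflexive, and it is transitive because refinements
compose. It is closed under substitution, and it contains every entailment that is true
in all histories. Directly from the definition,
$\exists y.\,\varphi(x,y)\Vdash\psi(x)$ if and only if $\varphi(x,y)\Vdash\psi(x)$.
Suppose $\varphi\Vdash\psi_1$ and $\varphi\Vdash\psi_2$. Refining first for $\psi_1$
and then for $\psi_2$ gives $\varphi\Vdash\psi_1\wedge\psi_2$, by persistence.

It remains to treat the left-to-right half of (A3). Suppose that
$h_{su}\le(R\seq S)[a,c]$, where $a$ and $c$ are terms out of $h_s$ and $h_u$. Split
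$h$ along $R[a,1]$ and $S[1,c]$. By~\eqref{eq:split}, $k_{st}\le R[a,\pi_2]$ and
$k_{tu}\le S[\pi_2,c]$, so $\pi_2\colon k_t\to Y$ is the required witness.
\end{proof}

\begin{lemma}\label{lem:faithful}
If $R_{st}(x,y)\vdash S_{st}(x,y)$ in $\Th(\B)$ for some $s<t$, then $R\le S$.
\end{lemma}
\begin{proof}
Let $R\colon X\to Y$. Put $h_r=X$ for $r\le s$ and $h_r=Y$ for $r>s$. Let $h_{rr'}$ be
$R$ if $r\le s<r'$, and an identity otherwise. Then $R_{st}(x,y)$ is true in $h$ at the
identity assignment. Lemma~\ref{lem:sound} gives a refinement $p\colon k\to h$ with
$k_{st}\le S[p_s,p_t]$. Choose $m<s$ and $n>t$ as in~\eqref{eq:invariant}. Since
$h_{ms}$ and $h_{tn}$ are identities,
\[
R=h_{mn}=k_{mn}=k_{ms}\seq k_{st}\seq k_{tn}
\le1[1,p_s]\seq S[p_s,p_t]\seq1[p_t,1]\le S.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:full}
Every module of $\Th(\B)$ is of the form $\eta R$.
\end{lemma}
\begin{proof}
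Let $\varphi$ be a module and $s<u$. For $s<s'<u'<u$ the module laws give
\begin{equation}\label{eq:sandwich}
\varphi_{su}(x,z)\ \eqv\
\exists x',z'.\ x\prec x'\wedge\varphi_{s'u'}(x',z')\wedge z'\prec z .
\end{equation}
Apply Lemma~\ref{lem:fold} to $\varphi_{s'u'}$. The right-hand side then has all its
atoms in $[s,u]$ and all its bound variables in $(s,u)$. By Lemma~\ref{lem:chain} with
$t_0=s$ and $t_n=u$, and by~\eqref{eq:collapse}, it is equivalent to an atom
$R^{su}(x,z)$ for some arrow $R^{su}$.

This holds for every interval. Substituting $R^{s'u'}(x',z')$ in~\eqref{eq:sandwich}
and using (A3), we find that $R^{su}$ and $R^{s'u'}$ give equivalent atoms at the times
$s,u$. They are equal by Lemma~\ref{lem:faithful}. Any two intervals lie in the
interior of a third, so $R^{su}$ does not depend on $s$ and $u$.
\end{proof}

Together with Proposition~\ref{prop:free}, the last two lemmas prove the following.

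\begin{theorem}\label{thm:adjunction}
The functor $\Th\colon\FCB\to\TD$ is left adjoint to $\Mod$, and the unit
$\eta\colon\B\to\Mod\Th(\B)$ is an isomorphism for every framed cartesian bicategory
$\B$.
\end{theorem}

The same argument yields representations by doctrines with equality and by sets.

\begin{corollary}\label{cor:rep}
Let $\B$ be a cartesian bicategory.
\begin{enumerate}
\item $\B$ is equivalent to the bicategory of modules of a timed doctrine whose
 underlying doctrine is elementary.
\item If $R\not\le S$ are parallel arrows of $\B$, there are a set-valued timed
 doctrine $P$ and a morphism $G\colon\B\to U\Mod(P)$ with $GR\not\le GS$.
\end{enumerate}
\end{corollary}
\begin{proof}
Allow equations between terms of the same type and time as further atoms, and interpret
them in a history as equality in $\C(h_t,X)$. They are persistent and satisfy the rules
of equality. So Lemmas~\ref{lem:sound} and~\ref{lem:faithful} also hold for regular
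logic with equality.

(1) Replace $\B$ by the equivalent cartesian bicategory whose objects are lists of
objects of $\B$. Frame it by the free cartesian category on the objects of $\B$, in
which terms are tuples of variables, and form $\Th(\B)$ with equality. Only
Lemma~\ref{lem:full} needs attention. In a prenex form of the right-hand side
of~\eqref{eq:sandwich}, all equations are between bound variables, so they can be
eliminated by identifying variables. What remains has the form
$\exists v.\ x\prec fv_{s'}\wedge\psi(v)\wedge gv_{u'}\prec z$, where $v$ is supported
in $\{s',u'\}$ and $\psi$ has no equations. Apply Lemma~\ref{lem:fold} to $\psi$ and
continue as before.

(2) Let $\C=\Map(\B)$. Families of finite-product-preserving functors
$M_t\colon\C\to\Set$, with relations $R_{st}$ satisfying (A1)--(A3), are the models of
a regular theory. The functors $\C(h_t,-)$ preserve products, so the proofs of
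Lemmas~\ref{lem:sound} and~\ref{lem:faithful} apply to this theory. It therefore does
not prove $R_{01}(x,y)\vdash S_{01}(x,y)$. A regular sequent that holds in all
set-based models of a regular theory is provable~\cite[Section~D1.5]{Johnstone}, so
some model refutes this one. As in Proposition~\ref{prop:free}, that model gives a
set-valued timed doctrine $P$ and a morphism $G$.
\end{proof}

\section{An Equivalence}\label{sec:equivalence}

The counit $\varepsilon_P\colon\Th\Mod(P)\to P$ is the identity on terms and sends a
formula to its meaning in $P$. We now determine when it is invertible. Let $h$ be a
history in $\Mod(P)$, and let $T=\{t_0<\dots<t_n\}$ be such that $[t_0,t_n]$ is a
window of $h$. Write $[h]_T$ for the chain
$\bigwedge_ih_{t_{i-1}t_i}(w_{t_{i-1}},w_{t_i})$. Every chain has this form: let $h_r$
be the type of $w_{t_i}$ for $t_{i-1}<r\le t_i$, extend it constantly beyond $t_0$ and
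$t_n$, and let $h_{rr'}$ be the composite of the $H_i$ with $r\le t_{i-1}<r'$.

\begin{definition}
A timed doctrine $P$ is \emph{sequential} if each of its predicates has the form
$\exists a.\,[h]_T(x,a)$. It satisfies the \emph{Rule of Local Choice} if, whenever
$[h]_T\vdash\psi$ holds in $P$ for a formula $\psi$ built from modules, there is a
refinement $p\colon k\to h$ with $k,(p_t)_{t\in T}\models\psi$. We write $\SD$ for the
full subcategory of $\TD$ on the sequential doctrines with Local Choice.
\end{definition}

In words, Local Choice says that an existential consequence of a chain is witnessed by
terms after finitely many splittings, and that each atom then follows from the segment
of the history between its two times.

\begin{proposition}\label{prop:counit}
The components of $\varepsilon_P$ are surjective if and only if $P$ is sequential. They
reflect the order if and only if $P$ satisfies Local Choice.
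\end{proposition}
\begin{proof}
The first claim follows from Lemma~\ref{lem:chain}. If $\varepsilon_P$ reflects the
order, Local Choice follows from Lemma~\ref{lem:sound}, because $[h]_T$ is true in $h$
at the identity assignment.

Conversely, assume Local Choice and $\varepsilon_P\varphi\vdash\varepsilon_P\psi$. By
Lemma~\ref{lem:chain} and the adjunction for $\exists$, we may suppose that
$\varphi=[h]_T$. Take a refinement $p\colon k\to h$ with $k,p\models\psi$. Let the
finite set $T'\supseteq T$ contain all times of $\psi$ and the endpoints of all the
splittings in $p$. We derive $\psi$ from $[h]_T$ in $\Th\Mod(P)$ in three steps.

First, $[h]_T$ entails $[h]_{T'}$ with the new variables existentially quantified. For
times between those of $T$ this is (A3). For the others it is seriality, since the new
atoms are identities.

Second, consider one splitting $k'\to h'$ in $p$, along $h'_{su}\le R\seq S$. Let
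$r_1<\dots<r_j$ be the times of $T'$ in $(s,u)$. If $j=0$, then $[k']_{T'}=[h']_{T'}$.
Otherwise $[h']_{T'}$ entails $(R\seq S)(w_s,w_u)$, and hence by (A3)
\[
\exists y_{r_1}\dots y_{r_j}.\ R(w_s,y_{r_1})\wedge
y_{r_1}\prec\dots\prec y_{r_j}\wedge S(y_{r_j},w_u).
\]
By~\eqref{eq:split}, (A1) and (A2), it follows that
$[h']_{T'}(w)\vdash\exists y.\,[k']_{T'}(w,y)$.

Third, $[k]_{T'}(v)$ entails $k_{st}(v_s,v_t)$ for all $s<t$ in $T'$. By induction on
formulas $\theta$ with times in $T'$, $k,\gamma\models\theta$ therefore implies
$[k]_{T'}(v)\vdash\theta(\gamma v)$. Take $\theta=\psi$ and $\gamma=p$, the projection
onto the original variables.
\end{proof}

\begin{proposition}\label{prop:eed}
If $P\in\EED$, then $P^\flat\in\SD$.
\end{proposition}

The proof is in Appendix~\ref{app:eed}. Recall from~\cite{BSSS} that
$P\mapsto\mathcal A_P$ is left adjoint to the functor that sends a cartesian bicategory
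$\B$ with the Frobenius law to the doctrine $\Hom_\B(-,I)$ on $\Map(\B)$. The counit is
invertible, and its inverse agrees on maps with the graph functor.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item $\Mod$ and $\Th$ form an equivalence $\SD\simeq\FCB$.
\item The functor $\LA=U\circ\Mod\colon\SD\to\CB$ is left adjoint to
 $\RA=\Th\circ V$, and the counit is invertible. This adjunction restricts to an
 equivalence between $\CB$ and the doctrines $P\in\SD$ for which
 $\Gamma_P\colon\C\to\Map(\LA P)$ is full and faithful.
\item The functor $(-)^\flat\colon\EED\to\SD$ is full and faithful. There are natural
 isomorphisms $\LA(P^\flat)\cong\mathcal A_P$ and, for $\B$ with the Frobenius law,
 $\RA(\B)\cong\Hom_\B(-,I)^\flat$. Thus (2) restricts to the adjunction and the
 equivalence of~\cite{BSSS}.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:adjunction}, $\FCB$ is equivalent to the category of timed
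doctrines with invertible counit, which is $\SD$ by Proposition~\ref{prop:counit}.
Composing with Lemma~\ref{lem:frame} gives (2).

For (3), the functor is well defined by Proposition~\ref{prop:eed}, and the first
isomorphism is Example~\ref{ex:ideals}. The result recalled above says that
$V\B\cong\Mod(\Hom_\B(-,I)^\flat)$. Applying $\Th$ gives the second isomorphism. By
(1), it remains to see that $P\mapsto\Idl(P)$ is full and faithful from $\EED$ to
$\FCB$. This follows from Theorem~\ref{thm:ordered} below, whose proof is independent
of this section. Indeed the trace of $\mathcal A_P$ is formed with the cup
$\dis^*\seq\Delta$ and the cap $\nabla\seq\dis$, so every morphism preserves it.
\end{proof}

\section{Eliminating Time}\label{sec:time}

In an ordered doctrine time plays no role. We now characterise the cartesian
bicategories that arise from such doctrines.

Recall that a \emph{trace}~\cite{JSV} on a symmetric monoidal category sends each
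$R\colon A\otimes W\to A'\otimes W$ to an arrow $\Tr^W(R)\colon A\to A'$. It is natural
in $A$ and $A'$, dinatural in $W$, and satisfies $\Tr^I(R)=R$,
$\Tr^{W\otimes W'}=\Tr^W\Tr^{W'}$, $\Tr^W(S\otimes R)=S\otimes\Tr^W(R)$ and
$\Tr^W(\sigma)=1$. It follows that $\Tr^W((K\otimes L)\seq\sigma)=K\seq L$ for
$K\colon A\to W$ and $L\colon W\to A'$.

\begin{definition}
A trace on a cartesian bicategory is \emph{reflexive} if it is monotone and
$\Tr^X(\nabla_X\seq\Delta_X)=1_X$ for every $X$.
\end{definition}

Let $\CB_{\mathrm{rt}}$ and $\FCB_{\mathrm{rt}}$ be the categories of cartesian
bicategories, respectively framed ones, with a reflexive trace and trace-preserving
morphisms. Let $\OD$ be the category of ordered doctrines and the morphisms of $\EED$
that preserve $\ord$. An ordered doctrine has \emph{comprehensive diagonals} if
$\vdash fx=gx$ implies $f=g$. It has \emph{monotone unique choice} if, whenever
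\[
\vdash\exists y.\,F(x,y)\qquad\text{and}\qquad
F(x,y)\wedge x\ord x'\wedge F(x',y')\vdash y\ord y',
\]
there is a term $f$ with $\vdash F(x,fx)$.

\begin{theorem}\label{thm:ordered}
With the trace $\Tr^W(R)(x,y)=\exists w.\,R((x,w),(y,w))$, the functor
$\Idl\colon\OD\to\FCB_{\mathrm{rt}}$ is an equivalence. Consequently
$\CB_{\mathrm{rt}}$ is equivalent to a reflective subcategory of $\OD$, namely the
ordered doctrines with comprehensive diagonals and monotone unique choice.
\end{theorem}

The proof is in Appendix~\ref{app:ordered}. In particular, a cartesian bicategory is
the bicategory of ideals of an ordered doctrine if and only if it admits a reflexive
trace. One might still hope that every cartesian bicategory embeds faithfully into one
of these. The next result rules this out, along with every compact closed target.

\begin{theorem}\label{thm:counter}
There is a cartesian bicategory $\B$, with two distinct arrows $I\to I$, such that
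every strong symmetric monoidal functor from $\B$ to a traced symmetric monoidal
category identifies all parallel arrows.
\end{theorem}
\begin{proof}
Let $\C$ be the free cartesian category on two objects $X$ and $W$. Put
\[
M_tX=\{x\in\Q^\N\mid x_i=t\text{ for all but finitely many }i\},\qquad
M_tW=\N\times\Q .
\]
On $X$ let $x\prec y$ mean that $x_i<y_i$ for all $i$. On $W$ let $\prec$ be equality,
and on products define it componentwise. Terms are tuples of variables, so (T1) and
(T2) hold. For (T3), let $s<t<u$, and let $x\in M_sX$ lie below finitely many elements
of $M_uX$, possibly none. Choose each $y_i$ above $x_i$ and below the $i$-th
coordinates of those elements. We can take $y_i=t$ for almost all $i$, so that
$y\in M_tX$. Together with its dual and transitivity, this gives (T3). Let $\B$ be the
bicategory of modules of this set-valued timed doctrine.

Define $A\colon I\to X\otimes W$ and $E\colon W\otimes X\to I$ by
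\[
A\bigl(*,(x,(i,c))\bigr)\iff c<x_i,\qquad\quad
E\bigl(((i,c),x),*\bigr)\iff x_i<c .
\]
These are modules, because in the choice above one coordinate $y_i$ can be taken as
close to $x_i$ as we like. Consider
\[
Z=(A\otimes1_X)\seq(1_X\otimes E)\colon X\to X .
\]
For the same reason, $Z_{su}(x,z)$ holds if and only if $x_i<c<z_i$ for some $i$ and
$c$. This is always the case, since $x_i=s<u=z_i$ for almost all $i$. Hence
\[
Z=\top=\dis_X\seq\dis_X^* .
\]
On the other hand, the arrow $0=A\seq\sigma\seq E\colon I\to I$ is the empty module,
because it asks for $c<x_i<c$. The arrow $\dis_X^*\seq\dis_X$ is $1_I\neq0$, because
the sets $M_tX$ are non-empty.

Let $F$ be a strong symmetric monoidal functor into a traced category. The trace axioms
give $\Tr^{FX}(FZ)=F(A\seq\sigma\seq E)$ and
$\Tr^{FX}(F(\dis\seq\dis^*))=F(\dis^*\seq\dis)$, up to the coherence isomorphisms of
$F$. So $F(0)=F(1_I)$. For parallel $R$ and $S$, the modules $0\otimes R$ and
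$0\otimes S$ are both empty. Therefore $FR=F(0\otimes R)=F(0\otimes S)=FS$.
\end{proof}

\section{Conclusion}

The correspondence between doctrines and cartesian bicategories does not depend on the
Frobenius law. What changes is the predicate that represents the identity arrow. It is
equality under the Frobenius law, a partial order in the presence of a reflexive trace,
and in general a relation between variables of different times.

Like~\cite{BSSS}, we have worked with posets of predicates and of arrows. We have not
treated the case in which these are categories, which Nasu~\cite{Nasu} covers under the
Frobenius law. There (A3) would become a coherent isomorphism, and
Lemma~\ref{lem:sound} would have to account for equality of proofs.

\appendix

\section{Appendix to \S~\ref{sec:mod}}\label{app:mod}

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
\emph{Composition.} Let $s<t<t'<u$. By the module laws for $S$ and for $R$, the
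composites formed at the times $t$ and $t'$ are both equivalent to
\[
\exists y,y'.\ R_{st}(x,y)\wedge y\prec y'\wedge S_{t'u}(y',z).
\]
So $R\seq S$ is well defined. Its first module law at a time $t$ follows from that of
$R$ by placing the middle variable after $t$. The second follows from that of $S$ by
placing it before $t$. Associativity follows from Frobenius reciprocity. By (T3),
$\prec$ is a module, and the module laws say that it is an identity.

\emph{Tensor.} By (T2) and Frobenius reciprocity, $R\otimes S$ is a module and
$1\otimes1=1$. Using the same middle time in both factors shows that $\otimes$
preserves composition. It is associative with unit $1_I=\top$. Both operations are
monotone.

\emph{Substitution.} If $R$ is a module, so is $R(fx,gy)$. Indeed, for $x,x',v,y$ of
increasing times, (T3) gives
\begin{align*}
R(fx,gy)&\eqv\exists v.\ fx\prec v\wedge R(v,gy)\\
&\eqv\exists x',v.\ x\prec x'\wedge fx'\prec v\wedge R(v,gy)
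\ \eqv\ \exists x'.\ x\prec x'\wedge R(fx',gy),
\end{align*}
and the other law is dual. In particular $\Gamma f=(fx\prec y)$ and
$\Gamma^*f=(y\prec fx)$ are modules, and the module laws give
\begin{equation}\label{eq:subst}
(\Gamma f\seq R\seq\Gamma^*g)(x,y)\eqv R(fx,gy).
\end{equation}
Hence $\Gamma$ is a functor, and it is strict monoidal by (T2). We have
$1\le\Gamma f\seq\Gamma^*f$ by~\eqref{eq:subst} and (T1), and
$\Gamma^*f\seq\Gamma f\le1$ by transitivity. So $\Gamma^*f$ is right adjoint to
$\Gamma f$.

\emph{Cartesian structure.} Take as symmetries and comonoids the images under $\Gamma$
of those of $\C$. They satisfy the required equations among themselves, and they have
right adjoints. The inverse of $\Gamma\sigma$ is its right adjoint,
and~\eqref{eq:subst} gives $\Gamma\sigma\seq(S\otimes R)\seq\Gamma^*\sigma=R\otimes S$.
So the symmetry is natural. Again by~\eqref{eq:subst},
$\Delta\seq(R\otimes S)\seq\nabla$ is the predicate $R(x,y)\wedge S(x,y)$, and
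$\dis\seq\dis^*$ is the true predicate. Thus $R\le\Delta\seq(R\otimes R)\seq\nabla$ and
$R\le\dis\seq\dis^*$. By adjointness these are the inequalities
$R\seq\Delta\le\Delta\seq(R\otimes R)$ and $R\seq\dis\le\dis$.

All this structure is defined from $\top,\wedge,\exists,\prec$ and substitution. So a
morphism of timed doctrines, applied to the components of modules, preserves it.
\end{proof}

\section{Appendix to \S~\ref{sec:equivalence}}\label{app:eed}

\begin{proof}[Proof of Proposition~\ref{prop:eed}]
By Proposition~\ref{prop:counit}, it suffices to show that the counit
$\varepsilon\colon\Th(\mathcal A_P)\to P^\flat$ is invertible. We work in
$\Th(\mathcal A_P)$, and write $\alpha\vdash\beta\leftrightarrow\beta'$ for
$\alpha\wedge\beta\eqv\alpha\wedge\beta'$.

A predicate $\theta\in P(X)$ can be read as an arrow $X\to I$ or as an arrow $I\to X$.
For $x$ of any time this gives atoms $\theta^+(x)=\theta(x,*)$ and
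$\theta^-(x)=\theta(*,x)$, which are well defined by~\eqref{eq:star}. By (A1) and (A2),
$\theta\mapsto\theta^+$ preserves finite meets and substitution.

For $\theta\in P(A\times X\times A')$ we have
$\theta(a,x,b)\wedge x=y\eqv\theta(a,y,b)\wedge x=y$ in $P$. Read this as an equation
between arrows $A\times X\to X\times A'$. Then (A1) and (A2) give
\begin{equation}\label{eq:move}
x\prec y\ \vdash\ \theta((a,x),b)\leftrightarrow\theta(a,(y,b)).
\end{equation}
With $A=A'=I$ this says $x\prec y\vdash\theta^+(x)\leftrightarrow\theta^-(y)$. Given
$x\prec y$, choose a successor $z$ of $y$. Both $\theta^+(x)$ and $\theta^+(y)$ are
then equivalent to $\theta^-(z)$. Since every element also has a predecessor, we get
\begin{equation}\label{eq:stable}
x\prec y\vdash\theta^+(x)\leftrightarrow\theta^+(y),\qquad\quad\theta^+\eqv\theta^- .
\end{equation}

Next, $\theta\mapsto\theta^+$ preserves $\exists$. For $\theta\in P(X\times A')$, the
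arrow $X\to I$ given by $\exists b.\,\theta$ is $\theta\seq\dis$. Let $y:X$ have time
$t$, and choose $x\prec y$. By~\eqref{eq:stable}, (A3) and~\eqref{eq:move}, with $b$ of
time $t$,
\[
(\exists b.\,\theta)^+(y)\leftrightarrow(\exists b.\,\theta)^+(x)
\leftrightarrow\exists b.\,\theta(x,b)
\leftrightarrow\exists b.\,\theta^-(y,b)
\leftrightarrow\exists b.\,\theta^+(y,b).
\]

Now let $\varphi(x)$ be a formula over $\bX$. Let $x^0:\Pi\bX$ have a time $r$ that is
earlier than all times of $\bX$ and $\varphi$. Write $x^0\prec x$ for the conjunction
of the predicates $x^0_t\prec x_t$ over the support of $\bX$. We claim that
\begin{equation}\label{eq:copy}
x^0\prec x\ \vdash\ \varphi(x)\leftrightarrow(\varepsilon\varphi)^+(x^0).
\end{equation}
Consider an atom $R_{st}(a,b)$, and let $a^0,b^0$ be the same terms evaluated at $x^0$.
By (T1), $a^0\prec a$ and $b^0\prec b$. Interpolate $b^0\prec b'\prec b$ with $b'$ of
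time $s$. Then $R(a,b)\leftrightarrow R^+(a,b')$ by~\eqref{eq:move}, and
$R^+(a,b')\leftrightarrow R^+(a^0,b^0)$ by~\eqref{eq:stable}. The cases of $\top$ and
$\wedge$ are immediate. For $\exists y$, seriality provides $y^0\prec y$ starting from
either of the two variables, and $(-)^+$ preserves $\exists$. This
proves~\eqref{eq:copy}.

Every $x$ has some $x^0\prec x$. So by~\eqref{eq:copy},
$\varepsilon\varphi\vdash\varepsilon\psi$ implies $\varphi\vdash\psi$. Finally, each
$\theta\in P(\Pi\bX)$ is the image under $\varepsilon$ of
$\exists x^0.\ x^0\prec x\wedge\theta^+(x^0)$.
\end{proof}

\section{Appendix to \S~\ref{sec:time}}\label{app:ordered}

Let $\B$ be a cartesian bicategory with a reflexive trace. For maps $f,g$ and arrows of
the appropriate types,
\begin{gather}
(\Tr^WR)[f,g]=\Tr^W(R[f\otimes1,g\otimes1]),\qquad
\Tr^W(S[\pi_1,\pi_1]\wedge R)=S\wedge\Tr^WR,\label{eq:bc}\\
\Tr^{W'}(R[1\otimes g,1\otimes g])\le\Tr^WR\qquad(g\colon W'\to W).\label{eq:merge}
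\end{gather}
The first equation is naturality. The second follows from the trace axioms, because
$S[\pi_1,\pi_1]\wedge R=(\Delta\otimes1)\seq(S\otimes R)\seq(\nabla\otimes1)$. The
inequality follows from dinaturality and $g^*\seq g\le1$.

For $H\colon X\to X$ put $\nu H=\Tr^X((1\otimes H)\seq\nabla\seq\Delta)$. Then $\nu$ is
monotone, and reflexivity of the trace says that $\nu1=1$.

\begin{lemma}\label{lem:nu}
Let $H\colon X\to X$.
\begin{enumerate}
\item $\Tr^X(Q\wedge H[\pi_2,\pi_2])=\Tr^X(Q\seq(1\otimes\nu H))$ for
 $Q\colon A\otimes X\to A'\otimes X$.
\item $\Tr^X(K[\pi_1,\pi_2]\wedge L[\pi_2,\pi_1]\wedge H[\pi_2,\pi_2])
 =K\seq\nu H\seq L$ for $K\colon A\to X$ and $L\colon X\to A'$.
\item $\nu\top=1$, $\nu H\le H$, and $\nu(H[f,f])\le(\nu H)[f,f]$ for maps $f$.
\item $\nu(\Tr^WR)=\pi_1^*\seq\nu R\seq\pi_1$ for $R\colon X\otimes W\to X\otimes W$.
\item $\nu\nu H=\nu H$.
\item $\pi_1^*\seq\nu(R[\pi_1,\pi_2])\seq\pi_2=R$ for $R\colon X\to Y$.
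\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have
$Q\wedge H[\pi_2,\pi_2]=(1\otimes\Delta)\seq(Q\otimes H)\seq(1\otimes\nabla)$. By
dinaturality its trace is
$\Tr^{X\otimes X}\bigl((Q\otimes H)\seq(1\otimes(\nabla\seq\Delta))\bigr)$. Tracing the
last factor first gives the claim.

(2) Apply (1) to $Q=K[\pi_1,\pi_2]\wedge L[\pi_2,\pi_1]=(K\otimes L)\seq\sigma$. In
particular, taking $K=L=1$, we get $\nu H=\Tr^XN_H$, where
$N_H=\sigma\wedge H[\pi_2,\pi_2]$.

(3) First, $\nu\top=\Tr^X\sigma=1$. Since
$\nabla\seq\Delta=\nabla\seq\Delta\seq\sigma\le\sigma$, we get
$\nu H\le\Tr^X((1\otimes H)\seq\sigma)=H$. The last claim follows from
$N_{H[f,f]}\le N_H[f\otimes f,f\otimes f]$, by~\eqref{eq:merge} and~\eqref{eq:bc}.

(4) By (2), the right-hand side is
$\Tr^{X\otimes W}\bigl((\sigma_{X,X}\otimes\top)\wedge(\top\otimes R)\bigr)$.
By~\eqref{eq:bc}, tracing $W$ first leaves $\Tr^XN_{\Tr^WR}$.

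(5) From $\Delta\seq\pi_1=1$ we get $\Delta\le\pi_1^*$ and $\nabla\le\pi_1$. Also
$N_H[\Delta,\Delta]=1\wedge H$. So (4) and (3) give
\[
\nu\nu H=\pi_1^*\seq\nu N_H\seq\pi_1\ge(\nu N_H)[\Delta,\Delta]\ge\nu(1\wedge H).
\]
By (1) and reflexivity,
$\nu(1\wedge H)=\Tr^X(N_H\wedge1[\pi_2,\pi_2])=\Tr^X(N_H\seq(1\otimes\nu1))=\nu H$. The
reverse inequality $\nu\nu H\le\nu H$ is in (3).

(6) By (2) and Lemma~\ref{lem:basic}(4), the left-hand side is
$\Tr^{X\otimes Y}\bigl((1_X\otimes R\otimes1_Y)\seq\sigma_{X\otimes Y,Y}\bigr)$. This
is $R$ by the trace axioms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
\emph{The trace on ideals.} In $\Idl(P)$, both sides of the dinaturality axiom are
$\exists w,w'.\,R((x,w),(y,w'))\wedge K(w',w)$. The trace of $\sigma$ is
$\exists w.\,x\ord w\wedge w\ord y$, which is $x\ord y$. The other axioms follow from
the ideal property, Frobenius reciprocity and the commutation of quantifiers. Moreover
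\begin{equation}\label{eq:nu}
(\nu H)(x,y)\eqv\exists w.\ x\ord w\wedge H(w,w)\wedge w\ord y ,
\end{equation}
so the trace is reflexive.

\emph{The inverse functor.} Let $\B\in\FCB_{\mathrm{rt}}$. For $H,K\colon X\to X$ put
$H\sqsubseteq K$ if $\nu H\le K$. This is a preorder by Lemma~\ref{lem:nu}(3,5), and
its finite meets are those of $\B$. Let $P_\B(X)$ be the associated poset. Reindexing
$H\mapsto H[f,f]$ is monotone by Lemma~\ref{lem:nu}(3), and it preserves finite meets.
By Lemma~\ref{lem:nu}(4) and Lemma~\ref{lem:basic}(3), $\Tr^WR\sqsubseteq K$ if and
only if $R\sqsubseteq K[\pi_1,\pi_1]$. So the trace is an existential quantifier. The
equations~\eqref{eq:bc} are the Beck--Chevalley condition and Frobenius reciprocity.

For $R\colon X\to Y$ let $\widehat R=R[\pi_1,\pi_2]\in P_\B(X\times Y)$, so that
$\widehat R(a,b)=R[a,b]$ for all terms $a,b$. By Lemma~\ref{lem:nu}(6) and
Lemma~\ref{lem:basic}(3), $\widehat R\vdash\widehat S$ if and only if $R\le S$. By
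Lemma~\ref{lem:nu}(2),
\begin{equation}\label{eq:hat}
\exists w.\ \widehat K(x,w)\wedge H(w)\wedge\widehat L(w,y)
\ \eqv\ \widehat{K\seq\nu H\seq L}\,(x,y).
\end{equation}
With $H=\top$, this says that $R\mapsto\widehat R$ preserves composition.

Let $\ord$ be $\widehat1$. It is transitive by~\eqref{eq:hat}, and reflexive because
$\top\sqsubseteq1$. It satisfies (T1) because $1\le1[f,f]$, and (T2) by
Lemma~\ref{lem:basic}(4). Each $\widehat R$ is an ideal by~\eqref{eq:hat}, and each
predicate $H(x)$ equals $\widehat H(x,x)$. Hence
$H(x)\wedge x\ord y\wedge y\ord x\vdash H(y)$. By (T2) and reflexivity the same holds
with parameters. So $x\ord y\wedge y\ord x$ is an equality predicate, and $P_\B$ is an
ordered doctrine. Morphisms of $\FCB_{\mathrm{rt}}$ preserve all the operations used,
so $\B\mapsto P_\B$ is a functor.

\emph{The two composites.} An ideal $H\in P_\B(X\times Y)$ is equivalent to
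$\exists w.\ x\ord\pi_1w\wedge H(w)\wedge\pi_2w\ord y$, which has the form $\widehat R$
by~\eqref{eq:hat}. So $R\mapsto\widehat R$ is an isomorphism of poset-enriched
categories $\B\to\Idl(P_\B)$. It preserves meets and the operations $R\mapsto R[f,g]$,
hence $\Gamma$ and $\otimes$. It preserves the trace by~\eqref{eq:bc}.

For an ordered doctrine $P$, consider $H\mapsto H(x,x)$ from $P_{\Idl(P)}(X)$ to
$P(X)$. By~\eqref{eq:nu}, $\nu H\le K$ if and only if $H(x,x)\vdash K(x,x)$, so this is
a well-defined order embedding. It is surjective: by antisymmetry, $\varphi$ is the
image of the ideal $\exists w.\ x\ord w\wedge\varphi(w)\wedge w\ord y$. It commutes
with substitution and preserves $\ord$, so it is an isomorphism in $\OD$. Both
isomorphisms are natural, since morphisms preserve the operations that define them.

\emph{The reflective subcategory.} Lemma~\ref{lem:frame} holds equally in the presence
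of traces, so it remains to determine when $\Gamma_P$ is full and faithful. We have
$\Gamma f=\Gamma g$ if and only if $\vdash fx\ord gx\wedge gx\ord fx$. So faithfulness
is equivalent to comprehensive diagonals.

Assume monotone unique choice, and let the ideal $R$ have a right adjoint $S$. Then
$\vdash\exists y.\,R(x,y)\wedge S(y,x)$ and $S(y,x)\wedge R(x,y')\vdash y\ord y'$. So
the rule applies to $F(x,y)=R(x,y)\wedge S(y,x)$ and gives a term $f$ with
$\vdash R(x,fx)\wedge S(fx,x)$. Hence $R(x,y)\eqv fx\ord y$, and $\Gamma_P$ is full.

Conversely, let $\Gamma_P$ be full and let $F$ satisfy the premises of the rule. Then
\[
R(x,y)=\exists y'.\,F(x,y')\wedge y'\ord y,\qquad
S(y,x)=\exists y'.\,y\ord y'\wedge F(x,y')
\]
are ideals with $R\dashv S$. So $R=\Gamma f$ and $S=(\Gamma f)^*$ for some term $f$.
Then $F(x,y)\vdash fx\ord y\wedge y\ord fx$, and antisymmetry together with
$\vdash\exists y.\,F(x,y)$ gives $\vdash F(x,fx)$.
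\end{proof}

\end{document}
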